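\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frg{\mathfrak{g}}
\newcommand\mx{\mathfrak{m}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\qcoh{\operatorname{QCoh}}
\newcommand\ad{\operatorname{ad}}
\newcommand\uaut{\underline{\mathrm{Aut}}}
\newcommand\uhom{\underline{\mathrm{Hom}}}
\newcommand\step[1]{\medskip\noindent{\sc #1}\enspace}

\begin{document}

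\title{Tame stacks without deformation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebraic stack $\cM$ with finite inertia is \emph{tame} when pushing forward quasi-coherent sheaves to its moduli space $M$ is exact. The notion is due to Abramovich, Olsson and Vistoli. Their main result \cite[Theorem~3.2]{AOV} says that tameness is equivalent to linear reductivity of the geometric stabilizers, and also to the existence of presentations $\cM\simeq[U/H]$, \'etale locally on $M$, with $H$ finite and linearly reductive. We give a short proof of this theorem over an arbitrary base (Theorem~\ref{thm:main}).

The difficulty is to construct the presentation. In \cite{AOV} one studies linearly reductive group schemes over a base, lifts the stabilizer to an \'etale neighborhood, deforms a torsor from the residual gerbe, and applies Artin approximation. This gives a presentation in the fppf topology. To reach the \'etale topology one must still find an object over a separable extension of the residue field, which is done using Hom stacks, rigidification and the cohomological classification of gerbes. The local structure theorems of Alper, Hall and Rydh \cite{AHR1,AHR2} allow infinite stabilizers; they rest on deformation theory, coherent completeness, Tannaka duality and Artin algebraization. Recently Vial \cite[Theorem~A]{Vial} gave an elementary proof of the stabilizer criterion for stacks which are already quotients by a finite group scheme. For other stacks, and for the local presentation, he relies on the earlier theorems.

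Our proof uses none of these tools, and makes no reduction to the noetherian case. Over a strict henselization of $M$ the stack has a finite flat cover by a local scheme $V$. The connected components of the resulting groupoid define an \'etale Galois cover with connected stabilizer. On that cover we \emph{diagonalize one endomorphism} of the direct image of $\cO_V$. The eigenspaces are line bundles of finite order; they give a torsor under a product of groups $\mmu_n$, and the product of the Galois conjugates of this torsor is $U$. The group $H$ is a wreath product defined over $\ZZ$, so no group scheme has to be lifted. Imperfect residue fields need no separate treatment, because the endomorphism is only required to have nonzero discriminant, and this can be arranged over any infinite field.

Several ingredients have earlier sources. The construction of the Galois cover adapts the usual argument for Deligne--Mumford stacks \cite[Lemma~2.2.3]{AV}. The evaluation map in Lemma~\ref{lem:sections} is the counit of finite duality; Lau \cite[\S5]{Lau} uses it to produce projective sheaves, and Vial \cite[Theorem~2.8]{Vial} uses it to characterize tameness. The passage to a wreath product is the Kaloujnine--Krasner embedding, written for torsors; compare \cite[\S3]{ABETZ}.

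Section~\ref{sec:groups} contains a short proof of the one classical theorem on group schemes that we need. Section~\ref{sec:stacks} proves the main theorem. At its end we show that $H$ can be replaced by a model of the stabilizer, and recover as a corollary the structure of linearly reductive group schemes over a base \cite[\S2]{AOV}.

\section{Linearly reductive group schemes}\label{sec:groups}

We keep the conventions of \cite{AOV} and \cite{LMB}: schemes, algebraic spaces and algebraic stacks are quasi-separated. Group schemes are finite and locally free, and torsors are taken in the fppf topology.

\begin{definition}
Let $G$ be a group scheme over a scheme $T$. One calls $G$ \emph{linearly reductive} when taking invariants is an exact functor $\qcoh(\cB_TG)\to\qcoh(T)$. One calls $G$ \emph{well-split} when $G\simeq\Delta\rtimes Q$, with $\Delta$ a finite product of groups $\mmu_n$ and $Q$ a finite group of order invertible on $T$.
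\end{definition}

\begin{remark}\label{rmk:basic}
We will use the following elementary facts.
\begin{enumerate}[\upshape(1)]
\item A well-split group scheme is linearly reductive. Indeed, taking the part of degree zero for the grading defined by $\Delta$, and then averaging over $Q$, gives a functorial projection onto the invariants.
\item Over a field $k$, linear reductivity means that all representations are semisimple. It passes to closed subgroups $K\subseteq G$, because $\cB_kK\to\cB_kG$ is affine.
\item If $G$ is linearly reductive over an algebraically closed field $k$, the order of $G(k)$ is invertible in $k$. This follows from (2) for the constant subgroup $G_{\mathrm{red}}$ and the converse of Maschke's theorem.
\end{enumerate}
\end{remark}

The next result is the infinitesimal case of Nagata's theorem; see \cite{Sweedler} and \cite[IV, \S3, 3.6]{DG}. The eigenvector argument in its proof is Jacobson's \cite[Chapter~V, Exercise~14]{Jacobson}, and is also used in \cite{AOV}. Semisimplicity then takes us from the Lie algebra to the group, with no induction on the order.

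\begin{proposition}\label{prop:nagata}
A connected linearly reductive group scheme $G$ over an algebraically closed field $k$ is a product of groups $\mmu_n$.
\end{proposition}

\begin{proof}
Let $A$ be the coordinate ring of $G$, an artinian local ring with maximal ideal $\mx$. Representations of $G$ are modules over the dual Hopf algebra $A^\vee$, and the Lie algebra $\frg=(\mx/\mx^2)^\vee$ is the space of primitive elements of $A^\vee$. Any set of commuting elements of $\frg$ generates a commutative Hopf subalgebra of $A^\vee$. This corresponds to a closed subgroup of $G$, so it is semisimple by Remark~\ref{rmk:basic}(2). Hence
\begin{equation}\tag{$*$}
\text{commuting elements of $\frg$ generate an algebra of the form $k^r$.}
\end{equation}

In particular, left and right multiplication by any $x\in\frg$ are commuting diagonalizable operators on $A^\vee$, so $\ad x$ is diagonalizable on $\frg$. If $y\in\frg$ is an eigenvector of $\ad x$, then $(\ad y)^2x=0$; since $\ad y$ is also diagonalizable, $[y,x]=0$. Thus $\frg$ is abelian, and by $(*)$ it generates a subalgebra $k^r\subseteq A^\vee$.

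Let $G$ act by conjugation. It preserves this subalgebra, and acts trivially on it, because $G$ is connected and the automorphism group scheme of the algebra $k^r$ is constant. So $G$ acts trivially on $\mx/\mx^2$, hence on every $\mx^i/\mx^{i+1}$, hence by semisimplicity on $A$. This says that $G$ is commutative. Now $A^\vee$ is commutative and semisimple, so the Cartier dual $\spec A^\vee$ is constant, and the result follows.
\end{proof}

\section{The local structure of tame stacks}\label{sec:stacks}

Fix a scheme $S$ and an algebraic stack $\cM$, locally of finite presentation over $S$, whose inertia is finite. Besides descent and base change, we use the following standard results, none of which involves linear reductivity.

\begin{enumerate}[\upshape(i)]
\item The moduli space $\rho\colon\cM\to M$ exists. The map $\rho$ is proper and quasi-finite, it is bijective on isomorphism classes of geometric points, and $\rho_*\cO_\cM=\cO_M$ (\cite{KM}, \cite[Theorem~1.1]{Conrad}, \cite{Rydh1}).
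\item An algebraic stack with quasi-finite diagonal receives a flat, locally finitely presented, locally quasi-finite surjection from a scheme \cite[Tag~06MC]{Stacks}.
\item A finite algebra over a henselian local ring $R$ is a product of henselian local rings. If an affine scheme is quasi-finite over $R$, its localization at a point of the closed fiber is an open subscheme, finite over $R$ \cite[\S18.5]{EGA}.
\item A proper quasi-finite morphism of algebraic spaces is finite \cite[Tag~0A4X]{Stacks}.
\end{enumerate}
We also note that if $\cZ$ is a separated stack of finite type over a field $k$, with finite inertia, and $\zeta\in\cZ(k)$, then $\cB_k\uaut(\zeta)\to\cZ$ is a proper monomorphism, hence a closed immersion.

\begin{definition}
One calls $\cM$ \emph{tame} when $\rho_*$ is exact on quasi-coherent sheaves.
\end{definition}

\begin{theorem}[Abramovich--Olsson--Vistoli]\label{thm:main}
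For $\cM$ as above, each of the following statements implies the others.
\begin{enumerate}[\upshape(a)]
\item $\cM$ is tame.
\item For every algebraically closed field $k$ over $S$ and every $\xi\in\cM(k)$, the $k$-group scheme $\uaut(\xi)$ is linearly reductive.
\item For some fppf cover $M'\to M$, the $M'$-stack $\cM\times_MM'$ is isomorphic to $[U/H]$, where $U$ is a finite, finitely presented $M'$-scheme and $H$ is a linearly reductive $M'$-group scheme acting on $U$.
\item Statement {\upshape(c)} holds for some \'etale surjection $M'\to M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (d) implies (c). Under (c), pushforward along $[U/H]\to\cB_{M'}H\to M'$ is exact, since the first map is affine and $H$ is linearly reductive. Flat base change and faithful flatness of $M'\to M$ give (a).

To deduce (b) from (a) we argue as in \cite{AOV}. Put $G=\uaut(\xi)$. The map $f=\rho\circ\xi\colon\spec k\to M$ is affine, because $M$ is quasi-separated. As $\cB_kG$ is closed in $\cM\times_M\spec k$, the map $g\colon\cB_kG\to\cM$ is affine too. So the functor $F\mapsto f_*(F^G)=\rho_*g_*F$ is exact. Since $f_*$ is exact and faithful, $G$ is linearly reductive.

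Finally, (b) implies (d) by taking the disjoint union of the neighborhoods provided by the next proposition, which corresponds to \cite[Proposition~3.6]{AOV}.
\end{proof}

\begin{proposition}\label{prop:local}
Let $k$ be an algebraically closed field and $\xi\in\cM(k)$, and suppose that $G=\uaut(\xi)$ is linearly reductive. Then the geometric point $\rho(\xi)$ has an affine \'etale neighborhood $M'\to M$ such that $\cM\times_MM'\simeq[U/H]$ over $M'$, with $H$ well-split and $U\to M'$ finite and finitely presented.
\end{proposition}

\begin{proof}
Put $Q=G(k)$; its order is invertible in $k$ by Remark~\ref{rmk:basic}(3). By Remark~\ref{rmk:basic}(2) and Proposition~\ref{prop:nagata} we can identify the identity component $G^0$ with $\Delta_k$, where $\Delta=\prod_i\mmu_{n_i}$ over $\ZZ$. Our group will be the wreath product
\[
H=\Delta^Q\rtimes Q,\qquad r\,(\delta_q)_{q\in Q}\,r^{-1}=(\delta_{r^{-1}q})_{q\in Q}\quad(r\in Q),
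\]
where $\Delta^Q$ denotes the product of copies of $\Delta$ indexed by $Q$.

Let $R$ be the strict henselization of $M$ at $\rho(\xi)$. It comes with a map $R\to k$, whose image is its separably closed residue field. By a $k$-point of an $R$-scheme we mean one lying over this map. Put $\cX=\cM\times_M\spec R$ and regard $\xi$ as an object of $\cX(k)$. In the first four steps we construct an $H$-torsor over $\cX$ such that $G$ acts freely on its fiber at $\xi$.

\step{Step 1: a finite flat cover.}
By (ii) there is an affine scheme, flat, locally finitely presented and locally quasi-finite over $\cX$, whose image contains $\xi$. It is quasi-finite over $R$, so by (iii) it has an open subscheme $V$ which is local and finite over $R$. Since $\cX$ is separated over $R$, the map $V\to\cX$ is proper; hence it is finite and locally free. Its image is open and closed, and $\cX$ is homeomorphic to $\spec R$ by (i). So $V\to\cX$ is surjective, and $\cX=[V/W]$, where $W=V\times_\cX V$ is finite over $R$.

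\step{Step 2: the \'etale part of the stabilizer.}
Each connected component of a finite $R$-scheme $Z$ is local, with residue field purely inseparable over that of $R$, and so has exactly one $k$-point. This gives a morphism from $Z$ to the constant scheme $Z(k)$, functorial in $Z$ and compatible with fiber products.

In particular $V(k)$ is a single point $v$, whose image in $\cX$ we may identify with $\xi$, and then $W(k)=Q$. We obtain a morphism from the groupoid $W\rightrightarrows V$ to the group $Q$, that is, a $Q$-torsor
\[
\cY\longrightarrow\cX
\]
together with a lifting $\pi\colon V\to\cY$. The induced homomorphism $G\to Q$ is the identity on $k$-points. Hence $\eta=\pi(v)$ has automorphism group scheme $G^0$.

The map $\pi$ is finite and locally free, since $\cY\to\cX$ is finite and \'etale. Its base change along $V\to\cX$ is the map $W\to Q\times V$, whose image is open and closed and meets every component. So $\pi$ is surjective. As $V$ is local, a vector bundle on $\cY$ has constant rank, and a section which is nonzero at $\eta$ vanishes nowhere.

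\step{Step 3: the connected part of the stabilizer.}
Let $E$ be the vector bundle $\pi_*\cO_V$ on $\cY$. For a vector bundle $F$ on $\cY$, write $F_\eta$ for its fiber at $\eta$, a representation of $G^0$.

\begin{lemma}\label{lem:sections}
For every vector bundle $F$ on $\cY$, the evaluation map
\[
\Gamma(\cY,F)\otimes_Rk\longrightarrow(F_\eta)^{G^0}
\]
is surjective.
\end{lemma}

\begin{proof}
The section $1$ of $E$ vanishes nowhere, so evaluation at $1$ is a surjection $\uhom(E,F)\to F$. It remains surjective on the invariants of the fibers at $\eta$, because $G^0$ is linearly reductive. We may therefore replace $F$ by $\uhom(E,F)$. This is a module over the algebra $E$, so now $F=\pi_*N$ for a quasi-coherent sheaf $N$ on $V$.

Let $Z\subseteq V_k$ be the inverse image of the closed substack $\cB_kG^0\subseteq\cY_k$. Since $\pi$ is affine, $\pi_*$ commutes with every base change, and the map in the statement becomes
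\[
\Gamma(V_k,N_k)\longrightarrow\Gamma(Z,N|_Z).
\]
This is restriction to a closed subscheme of an affine scheme, so it is surjective.
\end{proof}

\begin{lemma}\label{lem:lines}
Every character of $G^0$ is the fiber at $\eta$ of a line bundle on $\cY$.
\end{lemma}

\begin{proof}
The representation $E_\eta$ is the coordinate ring of $V_k\times_{\cY_k,\eta}\spec k$. The inverse image of $v\in V_k$ in this scheme is a closed invariant subscheme, namely $G^0$ acting on itself by translation. So $E_\eta$ surjects onto the regular representation. As $G^0$ is diagonalizable, $E_\eta$ is a direct sum of characters in which every character occurs. It is enough to show that $E$ is a direct sum of line bundles.

Being a sum of characters, $E_\eta$ has an equivariant endomorphism with distinct eigenvalues. By Lemma~\ref{lem:sections}, this is a $k$-linear combination of the values at $\eta$ of endomorphisms $a_1,\dots,a_m$ of $E$. Thus the discriminant of the characteristic polynomial of $\sum t_ja_j(\eta)$ is a nonzero element of $k[t_1,\dots,t_m]$. The image of $R$ in $k$ is infinite, so for some $R$-linear combination $a$ of the $a_j$ the eigenvalues of $a(\eta)$ are distinct.

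The coefficients of the characteristic polynomial of $a$ lie in $\Gamma(\cY,\cO)\subseteq\Gamma(V,\cO)$. They generate a finite $R$-algebra with no nontrivial idempotents, which is therefore a strictly henselian local ring. Over its residue field the polynomial is separable. By Hensel's lemma it factors as $\prod(t-\lambda_j)$, where $\lambda_j\in\Gamma(\cY,\cO)$ and $\lambda_j-\lambda_l$ is a unit for $j\ne l$. The Cayley--Hamilton theorem gives
\[
E=\bigoplus_j\ker(a-\lambda_j).
\]
Each summand has rank one at $\eta$, hence everywhere.
\end{proof}

Choose a line bundle $L_i$ on $\cY$ whose fiber at $\eta$ is the projection $G^0=\Delta_k\to\mmu_{n_i}$. Then $G^0$ acts trivially on the fiber of $L_i^{\otimes n_i}$. By Lemma~\ref{lem:sections} this bundle has a section $s_i$ which is nonzero at $\eta$, and so vanishes nowhere. The $n_i$-th roots of $s_i$ in $L_i$ form a $\mmu_{n_i}$-torsor. The product of these torsors is a $\Delta$-torsor $P\to\cY$, and $G^0$ acts on $P_\eta$ through the identification $G^0=\Delta_k$.

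\step{Step 4: combining the two parts.}
Let $\widetilde P$ be the fiber product over $\cY$ of the conjugates $q^*P$, for $q\in Q$. Over a given object of $\cX$, a point of $\widetilde P$ consists of a point $y$ of $\cY$ and, for each $q\in Q$, a point $u_q$ of $P$ above $yq$. The formulas
\[
\bigl(y,(u_q)\bigr)\cdot(\delta_q)=\bigl(y,(u_q\delta_q)\bigr),\qquad
\bigl(y,(u_q)\bigr)\cdot r=\bigl(yr,(u_{rq})\bigr)
\]
define a right action of $H$. The choices of $y$ form a $Q$-torsor, and for fixed $y$ the choices of $(u_q)$ form a $\Delta^Q$-torsor. So $\widetilde P\to\cX$ is an $H$-torsor.

Trivialize its fiber at $\xi$ by a $k$-point with $y=\eta$. The action of $G$ on the fiber is then given by a homomorphism $\phi\colon G\to H_k$. The composite of $\phi$ with $H_k\to Q$ is the projection $G\to Q$, with kernel $G^0$. On $G^0$, the coordinate of $\phi$ of index $q=1$ is the identification $G^0=\Delta_k$. Hence $\phi$ has trivial kernel, and the action is free.

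\step{Step 5: passing to an \'etale neighborhood.}
The scheme $\spec R$ is the limit of the affine \'etale neighborhoods $M'$ of $\rho(\xi)$. The stacks $\cM\times_MM'$ are quasi-compact and quasi-separated, and $\cB H$ is finitely presented. So $\widetilde P$ comes from an $H$-torsor $U\to\cM\times_MM'$ for some $M'$, by the usual limit argument (\cite[\S8]{EGA}, \cite[Appendix~B]{Rydh2}).

The stack $U$ has finite inertia and is proper and quasi-finite over $M'$. The augmentation ideal of its inertia is a quasi-coherent $\cO_U$-module of finite type. By Step~4 and Nakayama's lemma, its support is a closed subset containing no point above $\xi$. The image of this subset in $M'$ is closed and misses the base point, so after shrinking $M'$ the inertia of $U$ is trivial. Then $U$ is an algebraic space, it is finite over $M'$ by (iv), and $\cM\times_MM'\simeq[U/H]$. Shrinking again, we may assume that $|Q|$ is invertible on $M'$, so that $H$ is well-split there, and that $M'=\spec A$ maps to an affine open subscheme $\spec\Lambda$ of $S$.

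Finite presentation follows from the Artin--Tate argument. Write $U=\spec B$. The $\Lambda$-algebra $B$ is finitely presented, since $U\to\cM$ and $\cM\to S$ are locally of finite presentation. Choose monic equations over $A$ for a finite set of generators of this algebra, and let $A_0\subseteq A$ be the $\Lambda$-subalgebra generated by their coefficients. Then $B$ is a finite $A_0$-module. We have $A=B^H$ by (i), and this is a direct summand of the $A$-module $B$ by Remark~\ref{rmk:basic}(1). So $A$ is finite over $A_0$, and hence of finite type over $\Lambda$. Since $B$ is finitely presented over $\Lambda$, it is finitely presented over $A$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We add two complements.

\begin{proposition}\label{prop:sharp}
In Proposition~\ref{prop:local} one can choose the well-split group so that its fiber over $k$ is isomorphic to $G$.
\end{proposition}

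\begin{proof}
Keep the notation of the preceding proof. Conjugation gives an action of $Q$ on $G^0=\Delta_k$, hence on its character group, hence on $\Delta$. The homomorphism
\[
\Delta^Q\longrightarrow\Delta,\qquad(\delta_q)\longmapsto\prod_q q(\delta_q)
\]
is $Q$-equivariant, so it extends to $\sigma\colon H\to\Delta\rtimes Q$. The restriction $\phi\colon G^0\to\Delta^Q_k$ is also $Q$-equivariant, because $\Delta^Q$ is commutative. Its coordinate of index $1$ is the identity, so $\phi(d)=(q^{-1}(d))_q$ and $\sigma\phi(d)=d^{|Q|}$.

Since $\Delta_k$ is connected and $|Q|$ is invertible in $k$, each $n_i$ is prime to $|Q|$. Therefore $\sigma\phi\colon G\to(\Delta\rtimes Q)_k$ is an isomorphism on identity components and on groups of components, and so is an isomorphism. Now apply Step~5 to the torsor obtained from $\widetilde P$ by extension of structure group along $\sigma$.
\end{proof}

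\begin{corollary}[{\cite[\S2]{AOV}}]
A group scheme $G\to S$ is linearly reductive if and only if its geometric fibers are, and if and only if it becomes well-split on the members of an fppf cover of $S$.
\end{corollary}

\begin{proof}
The stack $\cB_SG$ has moduli space $S$. Theorem~\ref{thm:main} gives the first equivalence, and shows that the third condition implies the first.

Suppose that a geometric fiber of $G$ is linearly reductive. On an \'etale neighborhood $S'$ of the corresponding point, Proposition~\ref{prop:sharp} gives a representable morphism $\cB_{S'}G\to\cB_{S'}H$, where $H$ is well-split and, after shrinking $S'$, has the same order as $G$. The image of the trivial $G$-torsor is an $H$-torsor $S''\to S'$. Over $S''$ it becomes trivial, and we get a monomorphism of group schemes $G_{S''}\to H_{S''}$. This is a closed immersion of finite locally free schemes of equal rank, hence an isomorphism.
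\end{proof}

\end{document}
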